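\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}{Example}
\newenvironment{remark}{\par\medskip\noindent{\bf Remark.\ }}{\par\smallskip}
\newenvironment{proof}{\par\medskip\noindent{\bf Proof.\ \ }}{\hfill$\square$\par\medskip}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}

\title{A short induction for the skew Bollob\'as inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(A_1,B_1),\ldots,(A_m,B_m)$ be pairs of disjoint subsets of an
$n$-element set such that $A_i$ meets $B_j$ whenever $i<j$. Heged\"us and
Frankl proved that
$$
\sum_{i=1}^m \frac{1}{\binom{|A_i|+|B_i|}{|A_i|}}\leq n+1,
$$
and that equality forces all pairs to be complementary. We deduce both
assertions from one observation: without its first term, the sum is the
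average of $n$ sums of the same kind on $n-1$ points.
\end{abstract}
{\renewcommand{\thefootnote}{}
\footnotetext{Keywords. Set-pair inequality, skew Bollob\'as system,
induction.\par 2020 Mathematics Subject Classification: 05D05}}

\section{Introduction}

Write $[n]=\{1,\ldots,n\}$, with $[0]=\emptyset$. This note concerns
sequences of pairs of subsets of $[n]$ with prescribed intersections, a
subject that goes back to Bollob\'as \cite{B}.

\begin{definition}
A sequence $\cP=\{(A_i,B_i)\}_{1\leq i\leq m}$ of pairs of disjoint sets is a
{\em skew Bollob\'as system} if $A_i$ meets $B_j$ for all $i<j$, and a
{\em Bollob\'as system} if this holds for all $i\neq j$. Its {\em weight} is
$$
w(\cP):=\sum_{i=1}^m \frac{1}{\binom{|A_i|+|B_i|}{|A_i|}}.
$$
The empty sequence is allowed and has weight $0$.
\end{definition}

The classical result dates from 1965.

\begin{thm}[\cite{B}]\label{Bollobas}
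Every Bollob\'as system has weight at most $1$.
\end{thm}

Bollob\'as argued by induction on the size of the ground set. The proof by
counting permutations, now the more familiar one, goes back to Katona
\cite{K}. For skew systems the weight can be much larger.

\begin{example}[\cite{BF}]
List all pairs $(A,[n]\setminus A)$ with $A\subseteq[n]$ so that $|A|$ never
increases. This is a skew Bollob\'as system, and each of the $n+1$ values of
$|A|$ contributes $1$ to its weight.
\end{example}

Heged\"us and Frankl showed that no skew system on $[n]$ is heavier.

\begin{thm}[{\cite[Theorem 1.4]{HF}}]\label{main}
If $\cP=\{(A_i,B_i)\}_{1\leq i\leq m}$ is a skew Bollob\'as system of subsets
of $[n]$, then
$$
w(\cP)\leq n+1.
$$
If $w(\cP)=n+1$, then $B_i=[n]\setminus A_i$ for every $i$.
\end{thm}

Several proofs are known. The original one takes a system of maximum weight
and shows, by splitting a pair in two, that all its pairs are complementary.
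This method was carried over to subspaces in \cite{WLLF} and \cite{LFW}.
Yue \cite{Y} adjoins a new point, orders the $n+1$ points at random, and shows
that the events ``$A_i$ precedes the new point and $B_i$ follows it'' are
disjoint. Computing their probabilities gives the stronger inequality
\begin{equation}\label{Yue}
\sum_{i=1}^m \frac{|A_i|!\,|B_i|!}{(|A_i|+|B_i|+1)!}\leq 1.
\end{equation}
(A continuous form of that argument is to integrate Tuza's inequality
\cite{T}, $\sum_i p^{|A_i|}(1-p)^{|B_i|}\leq 1$, over $0<p<1$.)
Fang, Wang and Feng \cite[Section 2]{FWF} obtain the bound $n+1$ by double
counting, after showing that a permutation of $[n]$ puts $A_i$ before $B_i$
for at most $n+1$ indices $i$. The proofs in \cite{Y} and \cite{FWF} are the
simplest earlier ones that we know.

Our aim is to prove Theorem \ref{main} with less. We need no extremal system,
no extra point, no permutations or probability, and no disjointness or
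pigeonhole argument. The only computation is the ratio of two neighbouring
binomial coefficients. The intersection condition is passed on to smaller
systems, and otherwise it is used only to see that $B_2,\ldots,B_m$ are not
empty. As the permutation proofs are already short, the saving over them is in
ingredients more than in lines.

The way we delete a point and average over its choices is taken from
Bollob\'as' proof of Theorem \ref{Bollobas} (see \cite{B}, \cite{B2}). Our
contribution, which we have not seen elsewhere, is the observation that in a
skew system only the first pair can obstruct that induction. Setting this pair
aside costs at most $1$ at each step, and this gives exactly the bound $n+1$.

Section 2 records the one identity that we use, and Section 3 contains the
proof. In Section 4 the same induction reduces the theorem of Heged\"us and
Frankl on $d$-partitions to Pascal's rule.

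\section{Preliminaries}

For integers $a\geq 0$ and $b\geq 1$ we have
$\binom{a+b-1}{a}=\frac{b}{a+b}\binom{a+b}{a}$, and therefore
\begin{equation}\label{identity}
\frac{n-a-b}{\binom{a+b}{a}}+\frac{b}{\binom{a+b-1}{a}}
=\frac{n}{\binom{a+b}{a}}.
\end{equation}

\section{The proof of Theorem \ref{main}}

We use induction on $n$. If $n=0$, then all sets are empty, so $m\leq 1$ and
both assertions hold. Let $n\geq 1$; we may assume $m\geq 1$. For $x\in[n]$
put
$$
\cP_x:=\{(A_i,B_i\setminus\{x\}):\ i\geq 2,\ x\notin A_i\},
$$
with the pairs in their original order. If $x\notin A_i$, then deleting $x$
does not change $A_i\cap B_j$. So $\cP_x$ is a skew Bollob\'as system on the
$n-1$ points of $[n]\setminus\{x\}$, and $w(\cP_x)\leq n$.

Let $i\geq 2$, $a=|A_i|$ and $b=|B_i|$. Then $b\geq 1$, because $B_i$ meets
$A_1$. The $i$th pair enters $\cP_x$ unchanged for $n-a-b$ values of $x$, and
with one point of $B_i$ removed for $b$ values of $x$. By (\ref{identity}) it
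contributes $n$ times its own weight to $\sum_x w(\cP_x)$. Hence
$$
w(\cP)=\frac{1}{\binom{|A_1|+|B_1|}{|A_1|}}
+\frac1n\sum_{x\in[n]}w(\cP_x)\leq 1+n.
$$

If equality holds, then $w(\cP_x)=n$ for every $x$. For $i\geq2$ choose
$x\in B_i$. By induction $A_i\cup(B_i\setminus\{x\})=[n]\setminus\{x\}$, so
$B_i=[n]\setminus A_i$. Finally $(A_1,B_1)=([n],\emptyset)$, since for
$x\notin A_1$ we could put $(A_1,B_1\setminus\{x\})$ in front of $\cP_x$ and
get a skew Bollob\'as system of weight more than $n$ on $n-1$ points.
\hfill$\square$

\begin{remark}
The induction also proves Yue's inequality (\ref{Yue}). Denote its left hand
side by $f(\cP)$; for $n=0$ it is at most $1$. For $n\geq1$ define $\cQ_x$
like $\cP_x$, but allow $i=1$. Consider a pair with sizes $a,b$ and put
$\varphi=a!\,b!/(a+b+1)!$. If $b\geq1$, its contribution to $\sum_x f(\cQ_x)$
is $(n-a-b)\varphi+(a+b+1)\varphi=(n+1)\varphi$. If $b=0$, which is possible
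only for the first pair, it is $(n-a)\varphi=(n+1)\varphi-1$. Thus, by
induction,
$$
(n+1)f(\cP)\leq 1+\sum_{x\in[n]} f(\cQ_x)\leq 1+n.
$$
\end{remark}

\section{Systems of $d$-partitions}

As in \cite{HF}, a {\em $d$-partition} is a sequence
$(A^{(1)},\ldots,A^{(d)})$ of pairwise disjoint subsets of $[n]$, which need
not cover $[n]$. If their sizes are $a_1,\ldots,a_d$, its {\em weight} is
$a_1!\cdots a_d!/(a_1+\cdots+a_d)!$.

\begin{definition}
A sequence $\cP=\{(A_i^{(1)},\ldots,A_i^{(d)})\}_{1\leq i\leq m}$ of
$d$-partitions is a {\em skew Bollob\'as system} if, whenever $i<j$, the set
$A_i^{(p)}$ meets $A_j^{(q)}$ for some $p<q$. We write $w(\cP)$ for the sum of
the weights of its members.
\end{definition}

The part of the first pair is now played by the members whose last set is
empty.

\begin{thm}[{\cite[Theorem 4.2]{HF}}]
Every skew Bollob\'as system $\cP$ of $d$-partitions of $[n]$ satisfies
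$$
w(\cP)\leq\binom{n+d-1}{d-1}.
$$
\end{thm}

\begin{proof}
We use induction on $n+d$. If $n=0$ or $d=1$, then $m\leq1$ and the bound
holds. Let $n\geq1$ and $d\geq2$. The members with $A_i^{(d)}=\emptyset$ form,
once this set is dropped, a skew Bollob\'as system of $(d-1)$-partitions.
Their total weight is therefore at most $\binom{n+d-2}{d-2}$.

For $x\in[n]$ form $\cP_x$ from the remaining members by keeping those with
$x\notin A_i^{(1)}\cup\cdots\cup A_i^{(d-1)}$ and deleting $x$ from their last
sets. Among these members no intersection $A_i^{(p)}\cap A_j^{(q)}$ with $p<q$
changes. So $\cP_x$ is a skew Bollob\'as system on $n-1$ points, and
$w(\cP_x)\leq\binom{n+d-2}{d-1}$.

Take a member of weight $\omega$ that covers $s$ points, $b\geq1$ of them in
its last set. Deleting one of these $b$ points multiplies its weight by $s/b$.
It therefore contributes $(n-s)\omega+b\cdot\frac sb\,\omega=n\omega$ to
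$\sum_x w(\cP_x)$. Consequently
\begin{align*}
w(\cP)&\leq\binom{n+d-2}{d-2}+\frac1n\sum_{x\in[n]}w(\cP_x)\\
&\leq\binom{n+d-2}{d-2}+\binom{n+d-2}{d-1}=\binom{n+d-1}{d-1},
\end{align*}
which completes the induction.
\end{proof}

\end{document}
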